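\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SSS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\title{A short proof of the definable $(\omega,2)$-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification.} 03C45 (Primary), 52A35 (Secondary). \\
\emph{Key words.} VC-density, $(p,q)$-theorem, definable types.}

\begin{abstract}
Let $\SSS$ be a definable family of nonempty sets whose dual shatter function is $o(n^2)$ and which has no infinite pairwise disjoint subfamily. And\'ujar Guerrero showed that $\SSS$ is a finite union of definable subfamilies with the finite intersection property. We give a short proof of this theorem that uses only compactness, a counting argument and the pigeonhole principle.

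The proof also shows that $\SSS$ is covered by finitely many definable local types.
\end{abstract}

\section{Introduction}

A finite family of subsets of a set $X$ partitions $X$ into \emph{boolean atoms}, two points sharing an atom when no member of the family separates them. For an arbitrary family $\SSS$, the \emph{dual shatter function} $\pi^*_{\SSS}(n)$ is the largest number of atoms cut out by at most $n$ members of $\SSS$. We say that $\SSS$ has the \emph{$(p,q)$-property} if its members are nonempty and every $p$ of them include $q$ with a common point. The $(\omega,2)$-property thus says that the members are nonempty and that no infinite subfamily is pairwise disjoint.

The background to this paper is the following result of Matou\v{s}ek~\cite[Theorem 4]{Mat04}, which builds on work of Alon and Kleitman~\cite{AK92}. We quote it in a non-uniform version for infinite families, and will not use it.

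\begin{thmx}[Alon--Kleitman--Matou\v{s}ek $(p,q)$-theorem]\label{thm:pq}
Let $p\geq q\geq 2$ be integers. A family $\SSS$ with the $(p,q)$-property and with $\pi^*_{\SSS}(n)\in o(n^q)$ is a finite union of subfamilies with the finite intersection property.
\end{thmx}

The definable $(p,q)$-conjecture, which goes back to Chernikov and Simon \cite{CS15,Sim15}, asserts that these subfamilies can be taken definable whenever $\SSS$ is. Simon and Starchenko~\cite{SS14} proved it for a class of dp-minimal theories, Boxall and Kestner~\cite{BK18} for distal theories, and Kaplan~\cite{Kap24} for NIP theories. Boxall, Kestner and Rakotonarivo~\cite{BKR26} have recently proved it with no assumption on the theory. For $q=2$ this had been done by And\'ujar Guerrero~\cite{AG24}, who moreover allowed $p$ to be infinite. His theorem is the one we reprove; see Section~\ref{sec:notation} for our conventions.

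\begin{thmx}[Definable $(\omega,2)$-theorem~\cite{AG24}]\label{thm:main}
Let $M$ be an $L$-structure, and let $\varphi(x,y)$ be an $L(M)$-formula with the $(\omega,2)$-property such that $\pi^*_\varphi(n)\in o(n^2)$. Then $M^{|y|}$ is covered by finitely many definable sets $\sigma_1(M),\ldots,\sigma_m(M)$ such that each family $\{\varphi(x,a): a\in\sigma_i(M)\}$ is consistent.
\end{thmx}

Applied to membership in the two-sorted structure $(X,\SSS,\in)$, this yields a purely combinatorial statement.

\begin{corx}[$(\omega,2)$-theorem~\cite{AG24}]
A family $\SSS$ with the $(\omega,2)$-property and with $\pi^*_{\SSS}(n)\in o(n^2)$ has a finite partition into subfamilies with the finite intersection property.
\end{corx}

We know of two earlier routes to Theorem~\ref{thm:main}. The original proof is elementary, but its main step~\cite[Proposition 3.1]{AG24} constructs a tower of nested formulas and analyses it through several reverse inductions. The other route combines substantial general results. Matou\v{s}ek's fractional Helly theorem~\cite{Mat04} and a Ramsey-type theorem of Jung and P\'alv\"olgyi~\cite[Theorem 4]{JP24} give the $(p,2)$-property for some finite $p$. One then applies Theorem~\ref{thm:pq} and the main result of~\cite{BKR26}, whose proof uses strict Morley sequences.

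Our proof takes its outline from~\cite{AG24}. We too work with one type $\tp(b/M)$ at a time and ask whether the $\varphi$-types realized in $\varphi(x,b)$ are definable. Lemma~\ref{lem:partition} is a streamlined variant of the counting argument in~\cite[Lemma 2.1]{AG24}, and Lemma~\ref{lem:greedy} is the greedy construction with which that paper concludes. The new step is Claim~\ref{claim:def}. It defines one of these types by a single explicit formula, which is correct because $j-1$ points cannot meet $j$ disjoint sets. This replaces the tower of formulas and all the inductions on it.

The argument gives a little more than Theorem~\ref{thm:main}. It only needs that $\pi^*_\varphi(2n)<n^2$ for one value of $n$. Furthermore, each $\sigma_i(M)$ is of the form $\{a\in M^{|y|}:\varphi(c_i,a)\}$ for some $c_i$ in an elementary extension, so the family is covered by finitely many definable $\varphi$-types. This is a local analogue of the conclusion reached in~\cite{SS14}.

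\section{Preliminaries}

\subsection{Notation}\label{sec:notation}

Let $M$ be a possibly many-sorted $L$-structure, and let $U\succcurlyeq M$ realize all types over $M$. ``Definable'' always means definable by an $L(M)$-formula, also for subsets of $U^{|x|}$. We fix an $L(M)$-formula $\varphi(x,y)$. Its dual shatter function $\pi^*_\varphi$ and its $(p,q)$-properties are those of the family $\{\varphi(M,a):a\in M^{|y|}\}$. For $a\in U^{|y|}$ we write
\[
S_a=\varphi(U,a)\subseteq U^{|x|}.
\]

Given $b\in U^{|y|}$, call a subset of $M^{|y|}$ \emph{large} if it equals $\sigma(M)$ for some $\sigma(y)\in\tp(b/M)$. Large sets are nonempty and closed under finite intersections, and a definable set is large unless its complement is. Note also that, for definable $Z\subseteq U^{|x|}$,
\begin{equation}\label{eq:avoid}
\text{if } S_b\cap Z=\emptyset, \text{ then } \{a\in M^{|y|}: S_a\cap Z=\emptyset\} \text{ is large.}
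\end{equation}

\subsection{Preliminary results}

Fix $b\in U^{|y|}$. The first lemma is the only place where the dual shatter function is used.

\begin{lemma}\label{lem:partition}
Suppose that $\pi^*_\varphi(2n)<n^2$ for some $n\geq 1$, and that $S_b$ is nonempty but has no point in $M^{|x|}$. Then $U^{|x|}$ has a partition into definable sets $C_1,\ldots,C_k$, all meeting $S_b$, such that each $S_b\cap C_i$ is contained in or disjoint from each $S_a$ with $a\in M^{|y|}$.
\end{lemma}

\begin{proof}
Start with the partition into one part. As long as there are a part $C$ and some $a\in M^{|y|}$ such that $S_b$ meets both $C\cap S_a$ and $C\setminus S_a$, replace $C$ by these two sets. We must show that this process stops.

If not, then after $n-1$ steps we have $n$ definable parts $C_1,\ldots,C_n$, all meeting $S_b$. Let $A$ be the set of parameters used in these steps. We choose, for $i=1,\ldots,n$ in turn, a parameter $a_i\in M^{|y|}$ and points $d_{i,1},\ldots,d_{i,n}\in M^{|x|}$. At stage $i$, the condition
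\begin{center}
``$S_y$ meets each of $C_1,\ldots,C_n$ and contains no $d_{i',j}$ with $i'<i$''
\end{center}
is an $L(M)$-formula in $y$, and it is true of $b$. As $M\preccurlyeq U$, it is true of some $a_i\in M^{|y|}$, and we can pick $d_{i,j}\in S_{a_i}\cap C_j\cap M^{|x|}$ for each $j\leq n$.

The points $d_{i,j}$ and $d_{i',j'}$ are separated by $S_{a_i}$ if $i'<i$, and by some $S_a$ with $a\in A$ if $j\neq j'$. So fewer than $2n$ members of the family cut out at least $n^2$ atoms, a contradiction.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $E\subseteq U^{|x|}$ be definable, and suppose that every large set contains some $a$ with $S_a\cap S_b\cap E=\emptyset$. Then every large set $D$ contains a sequence $a_1,a_2,\ldots$ (possibly with repetitions) such that the sets $S_{a_i}\cap E$ are pairwise disjoint.
\end{lemma}

\begin{proof}
We choose the $a_i$ recursively, keeping each $S_{a_i}\cap E$ disjoint from $S_b$. Given $a_1,\ldots,a_{i-1}$, the definable set $Z=\bigcup_{l<i}(S_{a_l}\cap E)$ is disjoint from $S_b$. By~\eqref{eq:avoid}, the set $\{a\in D: S_a\cap Z=\emptyset\}$ is large, so it contains some $a_i$ with $S_{a_i}\cap S_b\cap E=\emptyset$.
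\end{proof}

\section{Proof of the main result}

Theorem~\ref{thm:main} will follow by compactness from a statement about a single type.

\begin{proposition}\label{prop:main}
Suppose that $\varphi(x,y)$ has the $(\omega,2)$-property and that $\pi^*_\varphi(2n)<n^2$ for some $n\geq1$. Then for every $b\in U^{|y|}$ there is $c\in U^{|x|}$ such that the set $\{a\in M^{|y|}: c\in S_a\}$ is defined by a formula in $\tp(b/M)$.
\end{proposition}

\begin{proof}
Since $M\models\forall y\,\exists x\,\varphi(x,y)$, the set $S_b$ is nonempty. If it contains some $c\in M^{|x|}$, then the formula $\varphi(c,y)$ is as required. Otherwise let $C_1,\ldots,C_k$ be given by Lemma~\ref{lem:partition}, and pick $c_i\in S_b\cap C_i$ for each $i$. For all $a\in M^{|y|}$ and $i\leq k$,
\begin{equation}\label{eq:rep}
\text{if } c_i\notin S_a, \text{ then } S_a\cap S_b\cap C_i=\emptyset.
\end{equation}

Say that $c_1,\ldots,c_j$ \emph{pierce} a set $D\subseteq M^{|y|}$ if every $S_a$ with $a\in D$ contains one of these points. If they pierce no large set then, by~\eqref{eq:rep}, Lemma~\ref{lem:greedy} applies to $C_1\cup\cdots\cup C_j$. For $j=k$ this union is $U^{|x|}$, and the lemma would give infinitely many pairwise disjoint members of the family, contrary to the $(\omega,2)$-property.

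So there is a least $j\leq k$ such that $c_1,\ldots,c_j$ pierce some large set $D$, and $j\geq1$ because large sets are nonempty. By minimality, Lemma~\ref{lem:greedy} applies to $E=C_1\cup\cdots\cup C_{j-1}$ (which is empty if $j=1$).

\begin{claim}\label{claim:def}
Let $a\in M^{|y|}$. Then $c_j\notin S_a$ if and only if there are $a_1,\ldots,a_j\in D$ such that
\begin{enumerate}[\upshape(i)]
\item the sets $S_{a_1}\cap E,\ldots,S_{a_j}\cap E$ are pairwise disjoint, and
\item each $S_{a_i}$ is disjoint from $S_a\cap C_j$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $c_j\notin S_a$. By~\eqref{eq:rep}, the definable set $S_a\cap C_j$ is disjoint from $S_b$. By~\eqref{eq:avoid}, the set $\{a'\in D: S_{a'}\cap S_a\cap C_j=\emptyset\}$ is therefore large. Lemma~\ref{lem:greedy} provides $a_1,\ldots,a_j$ in this set satisfying (i).

Conversely, let $a_1,\ldots,a_j\in D$ satisfy (i) and (ii). By (i), each of the $j-1$ points $c_1,\ldots,c_{j-1}\in E$ lies in $S_{a_i}$ for at most one index $i$. Hence some $S_{a_i}$ contains none of them. Since $c_1,\ldots,c_j$ pierce $D$, we get $c_j\in S_{a_i}$. As $c_j\in C_j$, condition (ii) gives $c_j\notin S_a$.
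\end{proof}

Since $D$, $E$ and $C_j$ are definable and $M\preccurlyeq U$, the condition in the claim is expressed in $M$ by an $L(M)$-formula. Thus $T=\{a\in M^{|y|}:c_j\in S_a\}$ is definable. The set $D\setminus T$ is pierced by $c_1,\ldots,c_{j-1}$, so by minimality of $j$ it is not large. Hence $T$ is large, and we take $c=c_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $\pi^*_\varphi(n)\in o(n^2)$, we have $\pi^*_\varphi(2n)<n^2$ for all sufficiently large $n$. By Proposition~\ref{prop:main}, every complete type in $y$ over $M$ contains a formula $\sigma(y)$ such that $\sigma(M)=\{a\in M^{|y|}:c\in S_a\}$ for some $c\in U^{|x|}$. The family $\{\varphi(x,a):a\in\sigma(M)\}$ is realized by $c$, and so it is consistent. By compactness, finitely many of these formulas $\sigma$ cover $M^{|y|}$.
\end{proof}

We close with an example, not needed above, showing that the covering by definable $\varphi$-types can fail as soon as the dual shatter function is quadratic.

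\begin{example}\label{ex:tree}
Let $M$ be the set of finite binary words, with the relations ``$x$ is at least as long as $y$'' and ``$x$ properly extends $y$''. Let $\varphi(x,y)$ say that the first holds and the second fails. For each of the two relations, $n$ instances cut out at most $n+1$ atoms, so $\pi^*_\varphi(n)\leq(n+1)^2$. Sorting the parameters by their first letter, if any, splits the family into three consistent subfamilies. Hence $\varphi$ has the $(\omega,q)$-property for every integer $q\geq2$.

An element of $M$ lies in $S_a$ for only finitely many $a\in M$. So finitely many points of $U$ that meet all these sets must include some $c\notin M$, and then $\{a\in M:c\notin S_a\}$ is an infinite branch of $M$. No such branch is definable. Indeed, swapping the two subtrees above a sufficiently long word of the branch is an automorphism that moves the branch and fixes any given finite set of parameters.
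\end{example}

The second route described in the introduction works for every $q$, whereas Example~\ref{ex:tree} shows that Proposition~\ref{prop:main} does not extend to $q\geq3$.

\begin{question}
Is there a comparably direct proof of Theorem~\ref{thm:main} for formulas with the $(\omega,q)$-property and $\pi^*_\varphi(n)\in o(n^q)$, where $q\geq 3$?
\end{question}

\end{document}
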